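# Unbiased time-average estimators for Markov chains with optimal overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_k$ be a time average over $k$ steps of a functional of a Markov chain. Kahalé (2022) showed that, under a mean-square coupling condition, the bias of $f_k$ can be removed with an increase in work-normalized variance that vanishes as $k$ grows. We determine the optimal size of this overhead. Under the same condition, we construct an unbiased estimator with a smaller overhead bound. Without burn-in, this bound matches a worst-case lower bound for all unbiased estimators, up to an absolute constant, for every coupling rate and every $k$. For exponential rates it is $O(1/k)$ instead of $O(\sqrt{\ln k/k})$. For chains whose copies coalesce, we construct a second estimator that uses no information on the coupling rate, and we prove a matching lower bound. For bounded functionals, it needs only a coalescence time with a summable tail. Applications include heavy-tailed queues.

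**Keywords:** unbiased estimator, steady-state simulation, multilevel Monte Carlo, coalescence, information inequality

## 1 Introduction

Steady-state simulation of Markov chains is a basic tool in queueing, finance and Bayesian statistics. A chain started out of equilibrium has biased time averages, and averaging independent runs does not reduce the bias. Independent copies of an unbiased estimator, in contrast, can be generated in parallel and give ordinary confidence intervals. The efficiency of such an estimator is governed by its *work-normalized variance*, its expected running time multiplied by its variance (Glynn and Whitt 1992). We ask how much efficiency must be given up to remove the bias.

Let $U_i$, $i\in\mathbb Z$, be i.i.d., and consider a chain on a measurable space $F$ with $X_0=x_0$ and $X_{i+1}=g(X_i,U_i)$. The maps $g$ and $f:F\to\mathbb R$ are measurable, and each $f(X_i)$ is square-integrable. For integers $k\ge1$ and $0\le b\le k/2$, put
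$$f_k=\frac1{k-b}\sum_{i=b}^{k-1}f(X_i).$$
The target is $\mu=\lim_iE(f(X_i))$. We call *overhead* of an unbiased estimator of $\mu$ its work-normalized variance minus $k\operatorname{Var}(f_k)$.

The closest earlier work is Kahalé (2022), cited below as [K]. It builds on the randomized multilevel estimators of McLeish (2011) and Rhee and Glynn (2015), and on the couplings of Glynn and Rhee (2014). Its hypothesis, Assumption A1 below, bounds by $\nu(i)$ the mean-square effect of the past after $i$ steps. Write
$$\bar\nu(j)=\sum_{i\ge j}\sqrt{\frac{\nu(i)}{i+1}}.$$
When $\bar\nu(0)<\infty$, the main theorem of [K] (Theorem 3.2) gives, for each $b'\in[b,k/2]$, an unbiased estimator with overhead at most
$$8610\,\bar\nu(0)^2\max\left(\frac{\bar\nu(\lfloor b'/2\rfloor)}{\bar\nu(0)},\sqrt{\frac{b'-b}{k}}\right).\tag{1.1}$$
That estimator depends on $\nu$. Theorem 3.3 of [K] removes the dependence under a stronger summability condition.

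A second line of work runs two lagged copies until they meet (Glynn and Rhee 2014; Jacob, O'Leary and Atchadé 2020; Middleton et al. 2020). Suppose the meeting time has a moment of order $\kappa$ and $f$ has a moment of order $p$. Douc et al. (2023, Remark 12) prove that the lagged estimator has finite variance when $\kappa>2$ and $p>2\kappa/(\kappa-2)$. They note that the central limit theorem needs only $\kappa>1$ and $p>2\kappa/(\kappa-1)$. Papp and Power (2026a,b) give non-asymptotic bounds for contractive couplings, and tuning rules based on the second moment of the meeting time. These papers allow general couplings of two copies, whereas we follow [K] in driving all copies with the same $U_i$.

We obtain three results.

1. Under A1, we construct an unbiased estimator $\hat f_k$ whose overhead bound improves on (1.1) for all $\nu$, $k$, $b$ and $b'$ (Theorem 3.1).
2. For coalescing chains, we construct an unbiased estimator $\check f_k$ with no parameters other than $k$ and $b$ (Theorem 3.2). The condition $\bar\nu(0)<\infty$ is replaced by summability of $\nu$ and of the non-coalescence probabilities. In terms of moments, A1 covers the open range $p>2\kappa/(\kappa-1)$. Our condition also covers its boundary, including $\kappa=1$ with $f$ bounded.
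3. For $b=0$, both overhead bounds are optimal in the worst case, up to absolute constants, for every $\nu$ and $k$ (Theorems 4.1 and 4.2). No bound on the work-normalized variance is possible when the respective series diverge. Moreover, no single simulation-based estimator works for all chains satisfying A1 (Proposition 4.1).

For $b=0$, the overhead bounds have the following orders in $k$.

| $\nu(i)$ | (1.1), best $b'$ | $\hat f_k$ | $\check f_k$ (coalescing chains) |
|---|---|---|---|
| $c(i+1)^{-\xi}$, $\xi>1$ | $k^{-(\xi-1)/(2\xi)}$ | $k^{-\min(1,(\xi-1)/2)}$ | $k^{-\min(1,\xi-1)}$ |
| $ce^{-\xi i}$ | $\sqrt{\ln k/k}$ | $1/k$ | $1/k$ |

In the first row there is an extra factor $\ln k$ for $\hat f_k$ when $\xi=3$, and for $\check f_k$ when $\xi=2$.

Section 2 states the assumptions and studies $f_k$. Section 3 constructs the estimators, Section 4 gives the lower bounds, and Section 5 treats examples. Longer proofs are deferred to the appendices. Running time is the number of calls to $g$, and $f_k$ is charged $k$ calls, as in [K].

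## 2 Conventional time-average estimators

Subsection 2.1 gives two assumptions, one for general chains and one for coalescing chains. Subsection 2.2 collects their consequences.

### 2.1 The coupling assumptions

For $s\in\mathbb Z$, let $X^s$ be the copy of the chain started at time $s$:
$$X_s^s=x_0,\qquad X^s_{i+1}=g(X^s_i,U_i).$$
Thus $X^0=X$, and two copies that meet stay together. Shifting all time indices by the same amount preserves joint distributions.

**Assumption A1** ([K]). There is a positive nonincreasing sequence $\nu$ with $\bar\nu(0)<\infty$ and
$$E\big((f(X_i^{-m})-f(X_i))^2\big)\le\nu(i),\qquad i,m\ge0.\tag{2.1}$$

For the next assumption, equality of two states must be a measurable event that can be tested.

**Assumption C.** There are nonincreasing summable sequences $\gamma(i)\in[0,1]$ and $\nu(i)\ge0$ such that
$$\Pr(X_i^{-m}\ne X_i)\le\gamma(i),\qquad i,m\ge0,\tag{2.2}$$
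and every $f(X_j)$ is *dominated*. A random variable $Y$ is dominated if, for all $i\ge0$ and all random variables $\phi\in[0,1]$,
$$E(\phi)\le\gamma(i)\ \Longrightarrow\ 4E(Y^2\phi)\le\nu(i).\tag{2.3}$$

We write $\Gamma=\sum_i\gamma(i)$. Assumption C is a coupling analogue of the condition in the central limit theorem of Doukhan, Massart and Rio (1994). Proposition 2.1 derives it from moment conditions.

**Proposition 2.1.** *Suppose that (2.2) holds with $\gamma(i)=\Pr(L\ge i)$, where $L\ge0$ is integer-valued. Let $r\in\{1,2\}$. In each of the following cases, Assumption C holds with $\sum_i(i+1)^{r-1}\nu(i)<\infty$.*

*(a) The function $f$ is bounded and $E(L^r)<\infty$.*

*(b) Every $|f(X_j)|$ is stochastically smaller than a variable $M$, and $E(M^p)$ and $E(L^{rp/(p-2)})$ are finite for some $p>2$.*

*Proof.* In case (a), take $\nu=4\|f\|_\infty^2\gamma$. In case (b), let $Q_M$ and $Q_L$ be nonincreasing functions on $(0,1)$ having the laws of $M$ and $L$ under Lebesgue measure. The Hardy–Littlewood rearrangement inequality gives (2.3) with $\nu(i)=4\int_0^{\gamma(i)}Q_M^2$. Up to a null set, $(0,\gamma(i))=\{Q_L\ge i\}$. Therefore
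$$\sum_i(i+1)^{r-1}\nu(i)\le4\int_0^1Q_M^2(Q_L+1)^r,$$
which is finite by Hölder's inequality. ∎

### 2.2 Convergence properties

Our bounds involve
$$\rho_k=\frac1{k-b}\sum_{j=b}^{k-1}\bar\nu(\lceil j/2\rceil),\qquad \epsilon_k=\sum_{i\ge0}\min\Big(1,\frac{i+1}k\Big)\nu(i).$$
Under A1, $\rho_k\le\bar\nu(0)$ and $\rho_k\to0$ uniformly in $b$. Under C, $\epsilon_k\to0$, and $\epsilon_k=O(1/k)$ if $\sum_i i\nu(i)<\infty$.

**Lemma 2.1** ([K], Theorem 2.1 and Lemma 2.1). *Under A1, the limit $\mu$ exists and $(k-b)\operatorname{Var}(f_k)\le25\bar\nu(0)^2$.*

For $j,l\ge0$, set $n_{j,l}=2^l(j+1)-1$, so that $n_{j,0}=j$ and $n_{j,l+1}=2n_{j,l}+1$.

**Lemma 2.2.** *Under A1, $\sum_{l\ge0}\sqrt{(n_{j,l}+1)\nu(n_{j,l})}\le2\bar\nu(\lceil j/2\rceil)$ for $j\ge0$.*

*Proof.* The interval $[\lceil n/2\rceil,n]$ contains at least $(n+1)/2$ integers. By monotonicity,
$$\sqrt{(n+1)\nu(n)}\le2\sum_{i=\lceil n/2\rceil}^n\sqrt{\frac{\nu(i)}{i+1}}.$$
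For $n=n_{j,l}$, $l\ge0$, these intervals are disjoint and lie in $[\lceil j/2\rceil,\infty)$. ∎

Being dominated depends only on the law of $Y$, since $\phi$ can be replaced by $E(\phi\mid Y)$. Averages and $L^2$ limits of dominated variables are dominated. If $Y$ is dominated, so is the constant $E(Y)$, as the choice $\phi\equiv\gamma(i)$ shows.

**Lemma 2.3.** *Suppose that C holds, and let each of $D,D'$ be a difference of two dominated variables.*

*(a) If $\Pr(G)\le\gamma(i)$, then $E(D^2\mathbf 1_G)\le\nu(i)$.*

*(b) If $\Pr(D'\ne0)\le\gamma(i)$, then $E|DD'|\le\nu(i)$.*

*(c) Inequality (2.1) holds, $\mu$ exists, $|\operatorname{Cov}(f(X_t),f(X_{t+i}))|\le\nu(i)$ for $t,i\ge0$, and $\operatorname{Var}(f_k)\le4\epsilon_k$.*

*Proof.* Part (a) follows from (2.3) and $(x-y)^2\le2x^2+2y^2$. Part (b) follows from (a) with $G=\{D'\neq0\}$ and the Cauchy–Schwarz inequality.

Taking $D=D'=f(X_i^{-m})-f(X_i)$ gives (2.1), so $E(f(X_i))$ is a Cauchy sequence. As $X^t_{t+i}$ is independent of $X_t$, the covariance in (c) equals $E(DD')$ with $D=f(X_t)-E(f(X_t))$ and $D'=f(X_{t+i})-f(X^t_{t+i})$. Part (b) bounds it. Summing covariances gives $\operatorname{Var}(f_k)\le2\sum_i\nu(i)/(k-b)\le4\epsilon_k$. ∎

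The next proposition shows that our upper bounds keep their order if $k\operatorname{Var}(f_k)$ is replaced by the asymptotic variance.

**Proposition 2.2.** *Let $b=0$. Under either assumption, $k\operatorname{Var}(f_k)$ has a finite limit $\sigma^2$. The difference $|k\operatorname{Var}(f_k)-\sigma^2|$ is at most $28\bar\nu(0)\rho_k$ under A1, and at most $10\epsilon_k$ under C.*

## 3 Unbiased time-average estimators

Subsections 3.1 and 3.2 treat Assumptions A1 and C, respectively. Subsection 3.3 explains how to simulate the two estimators.

### 3.1 Construction of $\hat f_k$

Each correction in [K] addresses the whole average and costs at least $k$ steps. Most of the bias, however, can come from the early terms, which are cheap to correct. We therefore give each term $f(X_j)$ its own telescoping series.

Suppose that A1 holds, and let $D_n=f(X_n^{-n-1})-f(X_n)$. Simulating $D_n$ takes at most $3(n+1)$ steps, and
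$$E(D_n^2)\le\nu(n),\qquad \sum_{l\ge0}E(D_{n_{j,l}})=\mu-E(f(X_j)).\tag{3.1}$$
The second relation holds because $E(D_n)=E(f(X_{2n+1}))-E(f(X_n))$.

We apply the single term estimator of Rhee and Glynn (2015) to the pairs $(j,l)$, with the square-root allocation of Giles (2008). Put $u(n)=\sqrt{\nu(n)/(n+1)}$ and
$$p_{j,l}=\frac{u(n_{j,l})}{6\bar\nu(0)},\qquad b\le j<k,\quad l\ge0.$$
Since $2^lu(n_{j,l})\le\sum_{i=2^lj}^{n_{j,l}}u(i)$, these numbers sum to at most $1/3$. With probability $p_{j,l}$, let $Z_k$ be a fresh copy of $D_{n_{j,l}}/((k-b)p_{j,l})$. With the remaining probability, let $Z_k=0$. Take $Z_k$ independent of $f_k$, set
$$\hat f_k=f_k+Z_k,$$
and denote the expected running time by $\hat T_k$.

**Theorem 3.1.** *Under A1, $\hat f_k$ is square-integrable with mean $\mu$. Furthermore, $\hat T_k\le k(1+\rho_k/\bar\nu(0))$ and*
$$\hat T_k\operatorname{Var}(\hat f_k)\le k\operatorname{Var}(f_k)+61\,\bar\nu(0)\rho_k.\tag{3.2}$$

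*Proof.* By Lemma 2.2,
$$\Lambda:=\sum_{j=b}^{k-1}\sum_{l\ge0}\sqrt{(n_{j,l}+1)\nu(n_{j,l})}\le2(k-b)\rho_k.$$
It follows that
$$\hat T_k-k\le\sum_{j,l}3(n_{j,l}+1)p_{j,l}=\frac{\Lambda}{2\bar\nu(0)}\le\frac{(k-b)\rho_k}{\bar\nu(0)},$$
$$E(Z_k^2)\le\sum_{j,l}\frac{\nu(n_{j,l})}{(k-b)^2p_{j,l}}=\frac{6\bar\nu(0)\Lambda}{(k-b)^2}\le\frac{12\bar\nu(0)\rho_k}{k-b}.$$
In particular $Z_k$ is integrable, and (3.1) gives $E(Z_k)=\mu-E(f_k)$. By independence, the overhead is at most
$$\frac{\rho_k}{\bar\nu(0)}(k-b)\operatorname{Var}(f_k)+\frac{12k\,\bar\nu(0)\rho_k}{k-b}+12\rho_k^2.$$
By Lemma 2.1, this is at most $(25+24+12)\bar\nu(0)\rho_k$. ∎

For any integer $b'\in[b,k/2]$, splitting the sum defining $\rho_k$ at $b'$ gives
$$\rho_k\le2\bar\nu(0)\frac{b'-b}k+\bar\nu(\lfloor b'/2\rfloor).$$
So (3.2) implies (1.1) with $183$ in place of $8610$ and with the square root removed.

**Example 3.1.** The $p_{j,l}$ are unchanged when $\nu$ is multiplied by a constant. With $\zeta$ the Riemann zeta function, the fixed choice
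$$p_{j,l}=\frac{(2^l(j+1))^{-5/2}}{6\zeta(5/2)}$$
therefore has overhead $O(1/k)$ whenever A1 holds with $\nu(i)=O(i^{-4})$. This includes every exponential rate, and the rate need not be known.

### 3.2 An oblivious estimator for coalescing chains

Suppose that C holds. For $s\le t$, put
$$A_t^s=\frac1{k-b}\sum_{i=b}^{k-1}f(X^s_{t+i}),$$
so that $f_k=A_0^0$. Let $J_l$, $l\ge0$, be independent of each other and of the $U_i$, with $J_l$ uniform on $\{1,\dots,2^l\}$. Set
$$m_l=(2^l-1)k,\qquad s_l=J_lk,\qquad t_l=s_l+m_l,$$
$$\Delta_l=A_{t_l}^{s_l-2^lk}-A_{t_l}^{s_l},\qquad B_l=\{X^0_{t_l}\ne X^k_{t_l}=X^{2k}_{t_l}=\dots=X^{s_l}_{t_l}\}.$$
When $J_l=1$, the event $B_l$ is simply $\{X^0_{t_l}\ne X^k_{t_l}\}$. Define
$$\check f_k=f_k+\sum_{l\ge0}W_l,\qquad W_l=2^l\Delta_l\mathbf 1_{B_l}.\tag{3.3}$$
All terms use the same sequence $(U_i)$.

Up to a time shift, $\Delta_l$ is the level-$l$ difference of [K]. Sampling it with an independent coin of probability $2^{-l}$ would cost of order $k$ per level on average, hence infinite expected time. Lemma 3.1 shows that $B_l$ acts exactly like such a coin. But $B_l$ can occur only if $X^0$ and $X^k$ have not met by time $t_l$, so one lagged pair rules out all high levels at once.

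Using a lag equal to the averaging length is an idea of Vanetti and Doucet (2020). Assigning an outcome to the first of several events that contains it is the device of Karp, Luby and Madras (1989).

**Lemma 3.1.** *Under C, the following hold for $l\ge0$.*

*(a) $E(W_l)=E(A^0_{m_{l+1}})-E(A^0_{m_l})$.*

*(b) $\Pr(\Delta_l\neq0)\le\gamma(m_l)$ and $\Pr(W_l\ne0)\le2^{-l}\gamma(m_l)$.*

*(c) If $\Pr(G)\le2^{-l}\gamma(i)$, then $E(W_l^2\mathbf 1_G)\le2^l\nu(i)$.*

*Proof.* The sequence $\tilde U=(U_{i+s_l})_{i\in\mathbb Z}$ has the law of $(U_i)$ and is independent of $J_l$. Let
$$\xi_r=X_{t_l}^{s_l-rk},\qquad0\le r\le2^l.$$
This is the state at time $m_l$ of the copy started at time $-rk$ and driven by $\tilde U$. Hence the $\xi_r$ are functions of $\tilde U$ alone, and so is $\Delta_l$.

Call $r\in\{1,\dots,2^l\}$ a *change point* if $\xi_r\ne\xi_{r-1}$. Since $\xi_{J_l-j}=X_{t_l}^{jk}$, the event $B_l$ says that $J_l$ is the first change point. Let $R$ be the first change point, with $R=1$ if there is none. In the latter case $\xi_0=\xi_{2^l}$, which forces $\Delta_l=0$. Thus
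$$W_l=2^l\Delta_l\mathbf 1\{J_l=R\}.$$
As $R$ is a function of $\tilde U$, the event $\{J_l=R\}$ has probability $2^{-l}$ and is independent of $\tilde U$. This gives $E(W_l)=E(\Delta_l)$, which is (a). It also gives (b), because $\Pr(\xi_0\ne\xi_{2^l})\le\gamma(m_l)$.

Conditionally on $J_l=R$, the law of $\tilde U$ is unchanged, so $\Delta_l$ is still a difference of two dominated variables. In (c), the conditional probability of $G$ is at most $\gamma(i)$. Lemma 2.3(a) then yields
$$E(W_l^2\mathbf 1_G)=2^lE(\Delta_l^2\mathbf 1_G\mid J_l=R)\le2^l\nu(i).\qquad∎$$

Let $\check T_k$ be the expected time taken by Algorithm 1 below to compute $\check f_k$.

**Theorem 3.2.** *Under C, $\check f_k$ is square-integrable with mean $\mu$, and*
$$\check T_k\le k+12\Gamma,\qquad k\operatorname{Var}(\check f_k)\le k\operatorname{Var}(f_k)+48\epsilon_k.\tag{3.4}$$
*Consequently,*
$$\check T_k\operatorname{Var}(\check f_k)\le k\operatorname{Var}(f_k)+48(1+13\Gamma)\epsilon_k.\tag{3.5}$$

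The estimator uses neither $\gamma$ nor $\nu$, and its expected extra cost is bounded uniformly in $k$.

### 3.3 Implementation details

To sample the pair $(j,l)$ for $\hat f_k$, draw $i\ge0$ with probability $u(i)/\bar\nu(0)$ and, independently, $l\ge0$ with probability $2^{-l-1}$. Put $j=\lfloor i/2^l\rfloor$. If $b\le j<k$, accept the pair with probability $u(n_{j,l})/(3u(i))$. If no pair is accepted, set $Z_k=0$.

In Algorithm 1, each $U_i$ is drawn when first needed and then stored.

**Algorithm 1** (computation of $\check f_k$).

1. Simulate $X_0,\dots,X_k$ and set $S\leftarrow f_k$.
2. Advance $X^0$ and $X^k$ from time $k$ until their meeting time $\tau$, storing both paths. Add $\Delta_0=A_k^0-A_k^k$ to $S$. Its terms at times $\tau$ and later vanish.
3. For each $l\ge1$ with $2^lk<\tau$:
   - (i) Draw $J_l$. If $t_l\ge\tau$, go to the next $l$.
   - (ii) Compute $\Delta_l$. If $\Delta_l=0$, go to the next $l$.
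   - (iii) Compute $X^{jk}_{t_l}$ for $j=2,\dots,J_l$, stopping at the first one that differs from $X^k_{t_l}$. If none differs, add $2^l\Delta_l$ to $S$.
4. Return $S$.

**Lemma 3.2.** *Under C, Algorithm 1 returns $\check f_k$, and $\check T_k\le k+12\Gamma$.*

*Proof.* We have $W_0=\Delta_0$, $t_l\ge2^lk$, and $B_l\subset\{t_l<\tau\}$. So every skipped term of (3.3) is zero.

By (2.2), $\Pr(\tau>k+i)\le\gamma(i)$, so Step 2 costs at most $2\Gamma$ on average. At level $l$, Step (ii) costs at most $3\cdot2^lk$. It is reached with probability at most $\gamma(m_l)$, because $t_l\ge k+m_l$.

For Step (iii), condition on $\tilde U$, as in the proof of Lemma 3.1. Let $r_1<\dots<r_h$ be the change points and put $r_0=0$. The step is reached only if $\Delta_l\ne0$ and $J_l=r_a$ for some $a\ge1$. It then computes $\xi_{r_a-2},\xi_{r_a-3},\dots$ and stops at $\xi_{r_{a-1}-1}$, or at $\xi_0$ when $a=1$. It thus simulates at most $r_a-r_{a-1}$ copies. The conditional expected number of copies is at most
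$$\mathbf 1\{\Delta_l\ne0\}\,2^{-l}\sum_{a=1}^h(r_a-r_{a-1})\le\mathbf 1\{\Delta_l\ne0\}.$$
Each copy costs at most $t_l\le2^{l+1}k$. By Lemma 3.1(b), Step (iii) costs at most $2^{l+1}k\gamma(m_l)$ on average.

Finally, $m_l-m_{l-1}=2^{l-1}k$, so $\sum_{l\ge1}2^lk\gamma(m_l)\le2\Gamma$. Step 3 therefore costs at most $10\Gamma$ on average. ∎

## 4 Sharpness of bounds

A *model* consists of $F$, $g$, $x_0$, $f$ and the space in which $U_0$ takes values. An estimator may know the model and the sequences $\nu$ and $\gamma$, use auxiliary randomness, and compute for free. It learns about the law of $U_0$ only from independent draws, whose number $N$ is a stopping time. We charge it $T=E(N)$. For the estimators of [K] and of Section 3, this is at most the expected running time.

The estimator is *valid* for a set of laws of $U_0$ if, under each of them, it has mean $\mu$, finite variance $V$ and finite $T$.

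**Theorem 4.1.** *Let $\nu$ be positive and nonincreasing, let $k\ge1$ and let $b=0$.*

*(a) If $\bar\nu(0)<\infty$, there is a model with the following property. Every estimator valid for the laws satisfying (2.1) has, under one of these laws,*
$$TV\ge k\operatorname{Var}(f_k)+\frac{\bar\nu(0)\rho_k}{70}.$$

*(b) If $\bar\nu(0)=\infty$, then for every constant $K$ the same statement holds with the conclusion $TV\ge K$.*

Thus, without burn-in, the optimal worst-case overhead under A1 lies between $\bar\nu(0)\rho_k/70$ and $61\bar\nu(0)\rho_k$. Also, (2.1) allows a uniform bound on the work-normalized variance exactly when $\bar\nu(0)<\infty$. Theorem 4.2 is the counterpart for coalescing chains.

**Theorem 4.2.** *(a) Let $\nu$ be positive, nonincreasing and summable, let $k\ge1$ and let $b=0$. There are a model and a sequence $\gamma$ with $\Gamma\le1$ having the following property. Every estimator valid for the laws satisfying Assumption C with $(\gamma,\nu)$ has, under one of these laws,*
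$$TV\ge k\operatorname{Var}(f_k)+\frac{\epsilon_k}{13}.$$

*(b) There is a model, with $f$ an indicator function, such that the following holds for every nonincreasing $\gamma(i)\in[0,1]$ with $\sum_i\gamma(i)=\infty$. Every estimator valid for the laws satisfying (2.2) has $TV$ unbounded over these laws.*

Both proofs use the sequential information inequality of Wolfowitz (1947). Without regularity conditions on the estimator, that inequality can fail at exceptional parameter values (Simons 1980). We therefore use the following almost-everywhere form, and include its proof by the standard Hellinger argument.

**Lemma 4.1.** *Let $P_\theta(du)=e^{\theta u-\psi(\theta)}P_0(du)$ be probability laws on $\mathbb R$, for $\theta$ in an open interval. Suppose that $\mu(\theta)$ is differentiable. Every estimator valid for these laws satisfies*
$$T(\theta)V(\theta)\operatorname{Var}_\theta(U_0)\ge\mu'(\theta)^2$$
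*for almost every $\theta$.*

It is natural to ask whether A1 alone allows an estimator that, like $\check f_k$, uses no information on $\nu$. It does not, if the chain can only be explored by simulation from $x_0$. For the chain $X_i=i$, such an estimator reads $f(0),\dots,f(N)$, where $N$ is a randomized stopping time. It then outputs a randomized function of these values.

**Proposition 4.1.** *No estimator of this kind has mean $\mu$, finite variance and finite $E(N)$ for every $f$ satisfying A1.*

## 5 Examples

### 5.1 GARCH volatility and Gaussian vectors

Sections 4.1 and 4.3 of [K] verify A1 with an exponential rate for tail probabilities in a GARCH(1,1) model, and for a chain that simulates high-dimensional Gaussian vectors. In both cases, Example 3.1 gives overhead $O(1/k)$ with no burn-in and no estimate of the rate.

### 5.2 The $GI/G/1$ queue

The waiting times satisfy $X_0=0$ and $X_{i+1}=\max(0,X_i+U_i)$, where $U_i$ is a service time minus an interarrival time. Assume $E|U_0|<\infty$ and $E(U_0)<0$.

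Fix $i$ and put $S_n=U_{i-1}+\dots+U_{i-n}$, so that $X_i^{-m}=\max_{0\le n\le i+m}S_n$. Let $L=\sup\{n\ge0:S_n\ge0\}$ and $M=\sup_{n\ge0}S_n$. Then $X_i^{-m}\ne X_i$ implies $L\ge i$, and $X_i\le M$.

By Janson (1986, Theorem 1), $E((U_0^+)^{q+1})<\infty$ implies that $E(L^q)$ and $E(M^q)$ are finite, for $q\ge1$. We apply Proposition 2.1, using $(r,p)=(1,3)$ and $(2,4)$ in case (b), and then Theorem 3.2. This gives the following sufficient conditions for $\check f_k$.

| Functional | Unbiased, with overhead $o(1)$ | Overhead $O(1/k)$ |
|---|---|---|
| bounded $f$ | $E((U_0^+)^2)<\infty$ | $E((U_0^+)^3)<\infty$ |
| $f(x)=x$ | $E((U_0^+)^4)<\infty$ | $E((U_0^+)^5)<\infty$ |

For comparison, Proposition 4.1 of [K] assumes an exponential moment when $f(x)=x$. Proposition 4.2 of [K] assumes a sixth moment for tail probabilities, and leads to the order $k^{-1/4}$ in (1.1) when $b=0$.

### 5.3 A chain with a long transient

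Here $\check f_k$ has finite work-normalized variance, while the estimator of [K] and the lagged estimator do not, however they are tuned. Let $F=\mathbb N\cup\{*\}$, $x_0=*$, $g(*,u)=u$, and $g(x,u)=\max(x-1,0)$ for $x\in\mathbb N$. Take $f(x)=\mathbf 1\{x\ne0\}$, and let $U_0\in\mathbb N$ satisfy $\Pr(U_0=0)>0$ and $\Pr(U_0\ge i)\sim1/(i\ln^2i)$.

Then $f(X_i^s)=\mathbf 1\{U_s\ge i-s\}$. Assumption C holds with $\gamma(i)=\min(1,2\Pr(U_0\ge i))$ and $\nu=4\gamma$, so Theorem 3.2 applies.

The level-$l$ difference of [K] equals $-1$ with probability at least $v_l=\Pr(U_0=0)\Pr(U_0\ge2^lk)$. For any level probabilities $p_l$,
$$\Big(\sum_l2^lp_l\Big)\Big(\sum_l\frac{v_l}{p_l}\Big)\ge\Big(\sum_l\sqrt{2^lv_l}\Big)^2=\infty.$$
So that estimator has infinite variance or infinite expected running time.

With lag $h$ and common $U_i$, the lagged estimator is
$$f(X_t)+\sum_{j\ge1}\big(f(X_{t+jh})-f(X^h_{t+jh})\big).$$
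It differs from $(U_0-U_h)/h$ by a bounded amount, as does any finite average over $t$. Its variance is infinite.

## 6 Conclusion

For a time average without burn-in, the optimal worst-case overhead of removing the bias is of order $\bar\nu(0)\rho_k$ under mean-square coupling. Under coalescence with bounded $\Gamma$ it is of order $\epsilon_k$, and one estimator attains this for all rates.

The lower bounds are relative to $k\operatorname{Var}(f_k)$ with $b=0$. We do not claim optimality relative to $\sigma^2$, or of the constants, and we report no numerical experiments. The estimator $\check f_k$ drives many copies with the same variables. We leave open whether Theorem 3.2 has an analogue when only a coupling of two copies is available.

## A Proof of Proposition 2.2

Write $\|\cdot\|$ for the $L^2$ norm and $S=\sum_{i=0}^{k-1}f(X_i)$. Under either assumption, (2.1) holds and $\nu(i)\to0$. So $f(X_i^s)$ has an $L^2$ limit $Y_i$ as $s\to-\infty$. The sequence $(Y_i)$ is stationary, and $\|Y_i-f(X_i)\|^2\le\nu(i)$ for $i\ge0$.

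*Under A1.* We use martingale projections, as in Hannan (1973). Let $\mathcal F_t=\sigma(U_s,s\le t)$ and $\Pi_t=E(\cdot\mid\mathcal F_t)-E(\cdot\mid\mathcal F_{t-1})$. The numbers $\alpha_j=\|\Pi_tY_{t+1+j}\|$ do not depend on $t$. Since $\Pi_tf(X_i)=0$ for $t<0$,
$$\sum_{j\ge i}\alpha_j^2=\sum_{t<0}\|\Pi_t(Y_i-f(X_i))\|^2\le\nu(i).$$
Apply the Cauchy–Schwarz inequality on each block $[n_{m,l},2n_{m,l}]$, and then Lemma 2.2. This gives $\sum_{j\ge m}\alpha_j\le2\bar\nu(\lceil m/2\rceil)$. Hence $d_t=\sum_{i>t}\Pi_tY_i$ is well defined, with a norm $\sigma\le2\bar\nu(0)$ that does not depend on $t$.

For $0\le t<k$, we have $\Pi_tS=d_t+e_t-e'_t$, where
$$e_t=\Pi_t\sum_{i=0}^{k-1}(f(X_i)-Y_i),\qquad e'_t=\sum_{i\ge k}\Pi_tY_i.$$
All sums over $t$ below run over $0\le t<k$. As $\|e'_t\|\le2\bar\nu(\lceil(k-1-t)/2\rceil)$,
$$\sum_t\|e'_t\|\le2k\rho_k,\qquad\sum_t\|e'_t\|^2\le4\bar\nu(0)k\rho_k.$$
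Only terms with $i>t$ contribute to $e_t$. Orthogonality, the Cauchy–Schwarz inequality and Lemma 2.2 give
$$\sum_t\|e_t\|\le\sum_{i<k}\sqrt{(i+1)\nu(i)}\le2k\rho_k,\qquad \sum_t\|e_t\|^2\le\Big(\sum_{i<k}\sqrt{\nu(i)}\Big)^2\le2\bar\nu(0)k\rho_k.$$
Since $\operatorname{Var}(S)=\sum_t\|\Pi_tS\|^2$, we obtain
$$|\operatorname{Var}(S)-k\sigma^2|\le8\sigma k\rho_k+12\bar\nu(0)k\rho_k\le28\bar\nu(0)k\rho_k.$$

*Under C.* Each $Y_i$ is dominated. Fatou's lemma along an almost surely convergent subsequence gives $\Pr(Y_i\ne f(X_i))\le\gamma(i)$. Let $c_r=\operatorname{Cov}(Y_0,Y_r)$. Taking limits in Lemma 2.3(c) gives $|c_r|\le\nu(r)$. Now
$$\operatorname{Cov}(f(X_t),f(X_{t+r}))-c_r=\operatorname{Cov}(f(X_t)-Y_t,f(X_{t+r}))+\operatorname{Cov}(Y_t,f(X_{t+r})-Y_{t+r}).$$
In absolute value, the left side is at most $2\nu(r)$, and the right side is at most $2\nu(t)$ by Lemma 2.3(b). Thus $\operatorname{Var}(S)$ differs from $\operatorname{Var}(\sum_{i=0}^{k-1}Y_i)$ by at most
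$$4\sum_{0\le t,r<k}\nu(\max(t,r))\le8k\epsilon_k.$$
With $\sigma^2=c_0+2\sum_{r\ge1}c_r$, the latter variance differs from $k\sigma^2$ by at most $2\sum_r\min(r,k)\nu(r)\le2k\epsilon_k$. ∎

## B Proof of Theorem 3.2

Lemma 3.2 gives the bound on $\check T_k$.

*Level zero.* We have $W_0=(k-b)^{-1}\sum_{i=b}^{k-1}d_i$, where $d_i=f(X_{k+i})-f(X^k_{k+i})$. By Lemma 2.3(b), $E|d_id_j|\le\nu(\max(i,j))$. Hence
$$kE(W_0^2)\le\frac4k\sum_{j<k}(2j+1)\nu(j)\le8\epsilon_k.\tag{B.1}$$
Since $A_k^k$ is independent of $f_k$, Lemma 2.3(c) gives
$$k|\operatorname{Cov}(f_k,W_0)|\le\frac4k\sum_{t=0}^{k-1}\sum_{i=k}^{2k-1}\nu(i-t)\le\frac4k\sum_{r\ge1}\min(r,k)\nu(r)\le4\epsilon_k.\tag{B.2}$$

*Higher levels.* Put $\Sigma=\sum_{l\ge1}2^l\nu(m_l)$. Since $\nu$ is nonincreasing and $m_l-m_{l-1}=2^{l-1}k$,
$$k\Sigma\le2k\nu(k)+2\sum_{i\ge k}\nu(i)\le4\sum_{i<k}\frac{i+1}k\nu(i)+2\sum_{i\ge k}\nu(i)\le4\epsilon_k.\tag{B.3}$$

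Let $0\le l\le l'$ and $G=\{W_{l'}\ne0\}$. By Lemma 3.1(b), $\Pr(G)\le2^{-l'}\gamma(m_{l'})$. So Lemma 3.1(c) applies at both levels with $i=m_{l'}$, and the Cauchy–Schwarz inequality gives
$$E|W_lW_{l'}|\le2^{(l+l')/2}\nu(m_{l'}).$$
Because $1+2\sum_{r\ge1}2^{-r/2}<6$, summation yields
$$E\Big(\Big(\sum_{l\ge0}|W_l|\Big)^2\Big)\le E(W_0^2)+6\Sigma.\tag{B.4}$$
Thus $\check f_k$ is square-integrable, and expectations can be summed term by term. Lemma 3.1(a) gives $E(\check f_k)=\lim_lE(A^0_{m_l})=\mu$.

Next, apply Lemma 2.3(a) to $f_k-E(f_k)$ on the event $\{W_l\ne0\}$. Together with $E(W_l^2)\le2^l\nu(m_l)$, this shows that $|\operatorname{Cov}(f_k,W_l)|\le2^{l/2}\nu(m_l)$. Hence
$$\sum_{l\ge1}|\operatorname{Cov}(f_k,W_l)|\le\Sigma.\tag{B.5}$$

*Conclusion.* By (B.1)–(B.5),
$$k\operatorname{Var}(\check f_k)-k\operatorname{Var}(f_k)\le kE(W_0^2)+2k|\operatorname{Cov}(f_k,W_0)|+8k\Sigma\le48\epsilon_k.$$
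This proves (3.4). Multiplying the two bounds in (3.4) and using $\operatorname{Var}(f_k)\le4\epsilon_k$ bounds the overhead by $48(1+\Gamma+12\Gamma/k)\epsilon_k$, which gives (3.5). ∎

## C Proof of Lemma 4.1

The function $V$ is finite, and it is measurable because the likelihood is jointly measurable in the parameter and the draws. It is therefore approximately continuous almost everywhere. At such a point $\theta$, it is continuous along a set of density one. Intersecting this set with its reflection about $\theta$ gives a sequence $h\downarrow0$ along which both $V(\theta+h)$ and $V(\theta-h)$ tend to $V(\theta)$.

Let $Y$ be the output and $U_1,\dots,U_N$ the draws. As $N$ is finite under every law in the family, the likelihood ratios of the stopped experiment at $\theta\pm h$, relative to $\theta$, are
$$\ell_\pm=\exp\Big(\pm h\sum_{i=1}^NU_i-N\big(\psi(\theta\pm h)-\psi(\theta)\big)\Big).$$
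Put $\delta=\psi(\theta+h)+\psi(\theta-h)-2\psi(\theta)\ge0$. Then
$$E_\theta\big((\sqrt{\ell_+}-\sqrt{\ell_-})^2\big)=2-2E_\theta(e^{-N\delta/2})\le\delta T(\theta).$$
By unbiasedness, $\mu(\theta+h)-\mu(\theta-h)=E_\theta((Y-\mu(\theta))(\ell_+-\ell_-))$. Factor $\ell_+-\ell_-$ as a difference of squares. The Cauchy–Schwarz and triangle inequalities give
$$|\mu(\theta+h)-\mu(\theta-h)|\le\sqrt{\delta T(\theta)}\sum_\pm\sqrt{V(\theta\pm h)+(\mu(\theta\pm h)-\mu(\theta))^2}.$$
Divide by $2h$ and let $h\to0$ along the chosen sequence. Since $\delta/h^2\to\psi''(\theta)=\operatorname{Var}_\theta(U_0)$, the lemma follows. ∎

## D Proof of Theorem 4.1

*The coefficients.* Fix an integer $H\ge1$, and set
$$\nu_H(i)=\nu(i)\mathbf 1\{i<H\},\qquad w_n=\frac{\nu_H(n)-\nu_H(n+1)}{n+1}.\tag{D.1}$$
Let $a_j=(\sum_{n\ge j}w_n)^{1/2}$. This sequence is nonincreasing, vanishes for $j\ge H$, and satisfies
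$$(i+1)a_i^2+\sum_{j>i}a_j^2=\sum_{n\ge i}(n+1)w_n=\nu_H(i).\tag{D.2}$$

Put $\beta_i=\sum_{j>i}a_j/\sqrt{j-i}$. By monotonicity, $a_j\sqrt{j-i}\le\beta_i$ for $j>i$, so $\sum_{j>i}a_j^2\le\beta_i^2$. Thus (D.2) gives
$$\sqrt{\frac{\nu_H(i)}{i+1}}\le a_i+\sum_{j>i}\frac{a_j}{\sqrt{(i+1)(j-i)}}.$$
Moreover,
$$\sum_{i=0}^{j-1}\frac1{\sqrt{(i+1)(j-i)}}\le\int_0^j\frac{dx}{\sqrt{x(j-x)}}=\pi.$$
Summing over $i\ge m$ yields
$$\bar\nu_H(m)\le(1+\pi)\sum_{j\ge m}a_j.\tag{D.3}$$

*The model.* The state in $\mathbb R^H$ stores the last $H$ inputs and starts at zero. The functional is
$$f(X_i)=\sum_{j=0}^{i-1}a_jU_{i-1-j}.$$
Take $P_\theta=N(\theta/2,1/2)$ for $|\theta|<H^{-1/2}$, which is a family of the form in Lemma 4.1. Each of these laws satisfies (2.1), since by (D.2)
$$E\big((f(X_i^{-m})-f(X_i))^2\big)\le\Big(\frac12+\frac{H\theta^2}4\Big)\sum_{j\ge i}a_j^2\le\nu(i).$$

*The bound.* Write $S_m=\sum_{j<m}a_j$. Then $\mu(\theta)=\theta S_H/2$, and Lemma 4.1 gives $TV\ge S_H^2/2$ for almost every $\theta$. If $\bar\nu(0)=\infty$, then $S_H\to\infty$ by (D.3), which proves (b).

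For (a), the coefficient of $U_t$ in $kf_k$ is $S_{k-1-t}$, so $k\operatorname{Var}(f_k)=(2k)^{-1}\sum_{m<k}S_m^2$. As $S_H^2-S_m^2\ge S_H(S_H-S_m)$, inequality (D.3) gives
$$TV-k\operatorname{Var}(f_k)\ge\frac{\bar\nu_H(0)}{2(1+\pi)^2k}\sum_{m<k}\bar\nu_H(m).$$
We also have $\rho_k\le(2/k)\sum_{m<k}\bar\nu(m)$. So the limit of the right side as $H\to\infty$ is at least $\bar\nu(0)\rho_k/(4(1+\pi)^2)$. Since $4(1+\pi)^2<70$, a large enough $H$ proves (a). ∎

## E Proof of Theorem 4.2

*The model.* States and inputs lie in $\mathbb N$. Let $x_0=0$, $g(x,u)=\max(x-1,u)$ and $f(x)=c\mathbf 1\{x=0\}$, where $c>0$ is chosen below. Write $U=U_0$. The state $X_i^{-m}$ is the largest of $0$ and the numbers $U_{i-1-j}-j$, $0\le j<i+m$. Therefore
$$\Pr(X_i^{-m}\ne X_i)\le\sum_{j\ge i}\Pr(U>j)=E((U-i)^+),$$
$$\mu=c\prod_{j\ge0}\Pr(U\le j)\ge c(1-E(U)).$$

Take $w_n$ from (D.1), and $\lambda>0$ with $\lambda\nu(0)\le1/2$. Let $P_0$ give mass $\lambda w_n$ to $n+1$ for $n\ge0$, and the remaining mass to $0$. Then
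$$E_0((U-i)^+)\le\lambda\nu(i),\qquad E_0(U)=\lambda\nu(0),\qquad E_0(U^2)=\lambda\sum_{i<H}\nu(i).$$
Set $\gamma=2\lambda\nu$ and $c^2=1/(8\lambda)$, and let $P_\theta$ be the exponential tilts of $P_0$. As $P_0$ has finite support, $P_\theta\le2P_0$ for small $|\theta|$, and these laws satisfy (2.2). Every $f(X_j)$ is dominated, because $4c^2\gamma=\nu$.

*The information bound.* The derivative of $P_\theta(U\le j)$ is $-\operatorname{Cov}_\theta(U,\mathbf 1\{U>j\})\le0$, and $\sum_j\mathbf 1\{U>j\}=U$. Differentiating the product gives $|\mu'(\theta)|\ge\mu(\theta)\operatorname{Var}_\theta(U)$. Also, $\operatorname{Var}(U)\ge(1-E(U))E(U^2)$, since $U\le U^2$. By Lemma 4.1, for almost every small $\theta$,
$$TV\ge c^2(1-E_\theta(U))^3E_\theta(U^2).\tag{E.1}$$

For (b), take $\nu=4\gamma$ and $\lambda=1/8$, so that $c=1$. Letting $\theta\to0$ in (E.1) gives $\sup TV\ge\frac1{16}\sum_{i<H}\gamma(i)$. The model does not depend on $H$, so the supremum is infinite.

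*The variance of $f_k$.* Replacing $U_t$ by $0$ changes $kf_k$ by at most $c\min(U_t,k-1-t)$. The Efron–Stein inequality gives
$$k\operatorname{Var}(f_k)\le\frac{c^2}k\sum_{m=0}^{k-1}E\big(\min(U,m)^2\big)\le c^2E(U^2)-\frac{2c^2}3E\big(U^2\min(1,U/k)\big).\tag{E.2}$$
The second step uses $\sum_{m<v}(u^2-m^2)\ge2vu^2/3$ for $v=\min(u,k)$. Furthermore,
$$(n+1)\min\Big(1,\frac{n+1}k\Big)\ge\sum_{i=0}^n\min\Big(1,\frac{i+1}k\Big),$$
so that
$$E_0\big(U^2\min(1,U/k)\big)\ge\lambda\sum_{i<H}\min\Big(1,\frac{i+1}k\Big)\nu(i).$$

Subtract (E.2) from (E.1) and let $\theta\to0$. The supremum of $TV-k\operatorname{Var}(f_k)$ over the laws $P_\theta$ is at least
$$\frac1{12}\sum_{i<H}\min\Big(1,\frac{i+1}k\Big)\nu(i)-\frac38\lambda\nu(0)\sum_i\nu(i).$$
For $H$ large and $\lambda$ small, this exceeds $\epsilon_k/13$ and $\Gamma\le1$, which proves (a). ∎

## F Proof of Proposition 4.1

Consider the real sequences $a$ with $\|a\|=\sum_{l\ge0}2^{l/2}|a_l|<\infty$, and set $f_a(i)=\sum_{l:2^l\le i}a_l$. Then $f_a$ satisfies A1 with
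$$\sqrt{\nu(i)}=2^{-i}+\sum_{l:2^l>i}|a_l|,$$
since this gives $\bar\nu(0)\le2+2\|a\|$. These sequences form a complete metric space under
$$d(a,a')=\|a-a'\|+\sum_l2^{-l}\mathbf 1\{a_l\ne a'_l\}.$$

Suppose that an estimator $Y$ has the stated properties. Then $\Phi(a)=E_a(N+Y^2)$ is finite for every $a$. It is the supremum over $n$ of $E_a((N+Y^2)\mathbf 1\{N\le n\})$. Each of these functions depends on finitely many coordinates of $a$, and so is locally constant. Hence the sets $\{\Phi\le K\}$ are closed. By Baire's theorem, one of them contains a ball, with centre $a$ and radius $2\eta>0$, say.

Obtain $a'$ from $a$ by adding $\eta2^{-l/2}$ to coordinate $l$. For large $l$, $a'$ lies in the ball. Run the estimator on $f_a$ and $f_{a'}$ with the same auxiliary randomness. The event $\{N\ge2^l\}$ is the same for both runs, and the outputs agree outside it. Unbiasedness and the Cauchy–Schwarz inequality give
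$$\eta2^{-l/2}\le2\sqrt{K\,P_a(N\ge2^l)}.$$
But $E_a(N)<\infty$ implies $2^lP_a(N\ge2^l)\to0$, a contradiction. ∎
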